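\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Ramsey variant of the Brown--Erd\H{o}s--S\'os conjecture in large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete linear $r$-graph is an $r$-uniform hypergraph whose edges cover each pair of vertices exactly once. Motivated by the Brown--Erd\H{o}s--S\'os conjecture, Conlon and Nenadov asked whether every $c$-colouring of a large complete linear $r$-graph has $k$ edges of one colour on at most $(r-2)k+3$ vertices. Shapira and Tyomkyn proved this for $r\geq r_0(c)$, with $r_0(2)=4$, and Gishboliner and Solymosi recently found a much shorter argument. We give a simpler proof still. The pigeonhole principle yields a configuration of the right kind with too many edges, and averaging shows that the surplus edges can be deleted one at a time. The analysis of connected components, on which the earlier proofs rest, is not needed.
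\end{abstract}

\section{Introduction}\label{sec:intro}

Ever since the theorems of Mantel and Tur\'an, a basic question of extremal combinatorics has been how many edges it takes to force a small dense subgraph. For hypergraphs, a central instance goes back to Brown, Erd\H{o}s and S\'os~\cite{BES1,BES2}. We abbreviate $r$-uniform hypergraph to \emph{$r$-graph}, and call an $r$-graph \emph{linear} if no two of its edges share two vertices. A \emph{$(v,k)$-configuration} consists of $k$ edges whose union has size at most $v$. The Brown--Erd\H{o}s--S\'os conjecture predicts that, for fixed $r,k\geq 3$, a linear $r$-graph on $n$ vertices with no $((r-2)k+3,k)$-configuration has $o(n^2)$ edges.

Only the case $k=3$ is settled, by Ruzsa and Szemer\'edi~\cite{RSz} for $r=3$ and by Erd\H{o}s, Frankl and R\"odl~\cite{EFR} for all $r$. For larger $k$ there are results that allow some extra vertices~\cite{CGLS,SS} or assume a high edge density~\cite{GS,SaT}. Our subject is a Ramsey version, recorded in~\cite{ST}. It concerns \emph{complete} linear $r$-graphs, those in which every pair of vertices is covered by an edge.

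\begin{problem}[Conlon, Nenadov]\label{prob}
Fix $c\geq 2$ and $r,k\geq 3$. Does every $c$-colouring of the edges of a sufficiently large complete linear $r$-graph have a monochromatic $((r-2)k+3,k)$-configuration?
\end{problem}

The main theorem of Shapira and Tyomkyn~\cite{ST} is that the answer is yes for every $k$, once $r\geq r_0(c)$. We give a short proof of it, with explicit constants.

\begin{theorem}\label{thm:main}
Let $c\geq 1$, $r\geq 2c^3+1$, $k\geq 3$ and $n\geq c^3rk$. If the edges of a complete linear $r$-graph on $n$ vertices are coloured with $c$ colours, then some colour class contains an $((r-2)k+3,k)$-configuration.
\end{theorem}

Shapira and Tyomkyn also showed that $r\geq 4$ suffices for two colours. This is the case $c=2$ of the next statement, which we obtain by changing the first step of the proof.

\begin{theorem}\label{thm:sharp}
The conclusion of Theorem~\ref{thm:main} also holds whenever $c\geq 1$, $r\geq c+2$, $k\geq 3$ and $n\geq\max\{r^3,rk\}$.
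\end{theorem}

Our contribution is the proof, as the range $r\geq c+2$ already follows from the work of Gishboliner and Solymosi~\cite{GS}. We do not address Problem~\ref{prob} for $r\leq c+1$.

\subsection{Proof and paper overview}

We know of three earlier proofs. Shapira and Tyomkyn~\cite{ST} use Ramsey multiplicity to show that an auxiliary ``bowtie graph'' has one large component or many dense ones, and then explore these components by induction. Keevash and Long~\cite{KL} combine the bowtie graph with the triangle removal lemma to get a density version. The simplest of the three, and the closest to ours, is that of Gishboliner and Solymosi~\cite{GS}. They use the Cauchy--Schwarz inequality to find an edge $T$ that meets many others, and pass to the $(r-1)$-graph formed by the parts of those edges outside $T$. Most of the work lies in their Component Lemma, which sorts the components of this hypergraph by density and takes several whole components and a connected piece of one more. Thus all three proofs grow a configuration inside a component, and have to cope with the component running out too early.

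We work in the opposite direction. For Theorem~\ref{thm:main}, the pigeonhole principle gives two vertices and a colour such that the edges of that colour through exactly one of the two vertices already form an $((r-2)m+3,m)$-configuration, for some $m\geq k$. We then keep deleting an edge that has the fewest vertices in common with the rest. One inequality shows that every deletion leaves a configuration of the same kind, so we simply stop when $k$ edges remain. There are no components and no cases to distinguish.

The deletion step is Lemma~\ref{lem:delete}. Its statement is a special case of the Component Lemma of~\cite{GS}, and the idea of applying it to the parts of edges outside a fixed edge is also taken from there. What is new is the observation that in this special case the hypothesis has the same form as the conclusion and survives a single deletion, and that two vertices can replace the carefully chosen edge $T$. Averaging over single deletions is itself a classical device, used for Tur\'an-type problems by Dirac~\cite{Dirac} and by Katona, Nemetz and Simonovits~\cite{KNS}. Our pigeonhole step is the standard way to find a monochromatic $K_{2,t}$. For Theorem~\ref{thm:sharp} we replace it by the choice of $T$ from~\cite{GS}.

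Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:main} we state Lemma~\ref{lem:delete} and deduce both theorems, and in Section~\ref{sec:lemma} we prove the lemma. None of the results cited above is used.

\section{Preliminaries}\label{sec:prelim}

A family of sets \emph{covers} the vertices in its union. Let $T$ be an edge of a linear $r$-graph on $n$ vertices, where $r\geq 3$. If $S\neq T$ is an edge meeting $T$, we call $S\setminus T$ the \emph{trace} of $S$. By linearity each trace has exactly $r-1$ vertices, and distinct edges have distinct traces. The edges other than $T$ through a given vertex of $T$ have disjoint traces, so there are at most $(n-r)/(r-1)$ of them. In a complete linear $r$-graph every vertex has degree $(n-1)/(r-1)$.

\section{Main proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:main}

Both theorems rest on the following lemma, whose proof is given in the next section.

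\begin{lemma}\label{lem:delete}
Suppose that $m$ sets, each of size $r-1$, cover at most $(r-2)m+1$ vertices. Then for every $1\leq j\leq m$, some $j$ of them cover at most $(r-2)j+1$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any edge $T$ and any $c+1$ of its vertices. Each vertex outside $T$ is joined to these by $c+1$ distinct edges, two of which have the same colour. There are $c\binom{c+1}{2}\leq c^3$ ways to choose a colour and two of the fixed vertices. Hence there are a colour, say red, distinct vertices $a,b\in T$, and a set $W$ of at least $(n-r)/c^3$ vertices outside $T$, each joined by red edges to both $a$ and $b$.

Consider the red edges other than $T$ that contain $a$ or $b$, and let $m$ be their number. Since $r-1\geq 2c^3$,
$$
m\leq \frac{2(n-r)}{r-1}\leq \frac{n-r}{c^3}\leq |W|\;.
$$
Every vertex of $W$ lies in two of their traces, so the traces cover at most $(r-1)m-|W|\leq (r-2)m$ vertices. For the same reason, and as $n\geq 2r$, we have $(r-1)m\geq 2|W|\geq n/c^3\geq rk$, so $m\geq k$. By Lemma~\ref{lem:delete}, some $k$ of the traces cover at most $(r-2)k+1$ vertices. Putting back $a$ and $b$ gives $k$ red edges on at most $(r-2)k+3$ vertices.
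\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let red be a most frequent colour. Write $d(v)$ for the red degree of $v$, and $d$ for the average red degree, so that $d\geq \frac{n-1}{c(r-1)}\geq\frac{n-1}{(r-2)(r-1)}$. There are $nd/r$ red edges, and by the Cauchy--Schwarz inequality
$$
\sum_{T\text{ red}}\ \sum_{v\in T}d(v)=\sum_v d(v)^2\geq nd^2\;.
$$
So some red edge $T$ has $\sum_{v\in T}d(v)\geq rd$, and therefore meets $m\geq r(d-1)$ other red edges. Since $n\geq r^3$,
$$
(r-2)m\geq r(r-2)(d-1)\geq n+\frac{n-r}{r-1}-r(r-2)\geq n\;.
$$
Thus the traces of these $m$ edges cover at most $(r-2)m$ vertices, and $m\geq k$ because $n\geq rk$. By Lemma~\ref{lem:delete}, some $k-1$ of the traces cover at most $(r-2)(k-1)+1$ vertices. The corresponding edges, together with $T$, are $k$ red edges on at most $(r-2)(k-1)+1+r=(r-2)k+3$ vertices.
\end{proof}

\begin{remark}
The second proof applies to any linear $r$-graph on $n\geq rk$ vertices whose average degree $d$ satisfies $r(r-2)(d-1)\geq n$. If the edges cover a $\delta$-fraction of all pairs, then $d=\delta(n-1)/(r-1)$, so any fixed $\delta>\frac{r-1}{r(r-2)}$ suffices for large $n$. As this bound tends to $0$ with $r$, we also recover the density theorem of Keevash and Long~\cite{KL}. The threshold in~\cite{GS} is smaller for each fixed $k$, and tends to this one as $k\to\infty$.
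\end{remark}

\section{Deleting one set at a time}\label{sec:lemma}

The model for Lemma~\ref{lem:delete} is a fact about graphs: if a graph with $m\geq 2$ vertices has at least $m-1$ edges, then at least $m-2$ edges survive the deletion of a vertex of minimum degree. In the proof below the sets play the role of the graph's vertices, and their overlap plays the role of its number of edges.

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
It suffices to treat $j=m-1\geq 1$, since we can then repeat. Define the \emph{overlap} of a family of sets to be the sum of their sizes minus the size of their union. We are given $m$ sets with overlap $x\geq m-1$, and we need $m-1$ of them with overlap at least $m-2$.

Let $t(v)$ be the number of sets containing $v$, and call $v$ \emph{shared} if $t(v)\geq 2$. Then $x=\sum_{v\text{ shared}}(t(v)-1)$, and deleting a set lowers the overlap by the number of shared vertices in that set. Summed over the $m$ sets, these losses come to $\sum_{v\text{ shared}}t(v)\leq 2x$. Hence some deletion leaves an overlap of at least
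$$
x-\frac{2x}{m}\geq \frac{(m-2)(m-1)}{m}>m-3\;.
$$
The overlap is an integer, so it is at least $m-2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BES1}
W. G. Brown, P. Erd\H{o}s and V. T. S\'os, Some extremal problems on $r$-graphs, in: \emph{New Directions in the Theory of Graphs}, Academic Press, New York, 1973, 53--63.

\bibitem{BES2}
W. G. Brown, P. Erd\H{o}s and V. T. S\'os, On the existence of triangulated spheres in $3$-graphs, and related problems, \emph{Period. Math. Hungar.} 3 (1973), 221--228.

\bibitem{CGLS}
D. Conlon, L. Gishboliner, Y. Levanzov and A. Shapira, A new bound for the Brown--Erd\H{o}s--S\'os problem, \emph{J. Combin. Theory Ser. B} 158 (2023), 1--35.

\bibitem{Dirac}
G. Dirac, Extensions of Tur\'an's theorem on graphs, \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963), 417--422.

\bibitem{EFR}
P. Erd\H{o}s, P. Frankl and V. R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, \emph{Graphs Combin.} 2 (1986), 113--121.

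\bibitem{GS}
L. Gishboliner and J. Solymosi, A simple counting argument for dense linear hypergraphs, arXiv:2606.25931, 2026.

\bibitem{KNS}
G. Katona, T. Nemetz and M. Simonovits, On a problem of Tur\'an in the theory of graphs (in Hungarian), \emph{Mat. Lapok} 15 (1964), 228--238.

\bibitem{KL}
P. Keevash and J. Long, The Brown--Erd\H{o}s--S\'os conjecture for hypergraphs of large uniformity, arXiv:2007.14824, 2020.

\bibitem{RSz}
I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in: \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 939--945.

\bibitem{SaT}
G. Santos and M. Tyomkyn, The Brown--Erd\H{o}s--S\'os conjecture in dense triple systems, arXiv:2508.09841, 2025.

\bibitem{SS}
G. N. S\'ark\"ozy and S. Selkow, An extension of the Ruzsa--Szemer\'edi theorem, \emph{Combinatorica} 25 (2005), 77--84.

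\bibitem{ST}
A. Shapira and M. Tyomkyn, A Ramsey variant of the Brown--Erd\H{o}s--S\'os conjecture, \emph{Bull. Lond. Math. Soc.} 53 (2021), 1453--1469.

\end{thebibliography}

\end{document}
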